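\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}

\title{On the Legendrian and transverse classification of iterated torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Legendrian and transverse representatives of iterated torus knots of arbitrary length, under one arithmetic condition on the intermediate cabling coefficients. The condition holds, for example, for every cable of every algebraic knot. The answer is an explicit recursion. It shows that these knot types are Legendrian simple exactly when they are transversely simple, and it decides from the cabling slopes when this happens.
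\end{abstract}

\maketitle

\section{Introduction}

A Legendrian knot in $(S^3,\xi_{std})$ has two classical invariants, $\tb$ and $\rot$, and a transverse knot has one, the self-linking number. A knot type is Legendrian (or transversely) \emph{simple} if these invariants determine its representatives up to isotopy. Complete classifications are scarce. They include the unknot \cite{EF}, torus knots and the figure eight knot \cite{EH1}, and twist knots \cite{ENV}. Cabling produces knot types that are not simple and can still be understood completely. In this paper we follow that process through an arbitrary number of steps.

\subsection{Cabling.}
Let $\lambda,\mu$ be the Seifert longitude and the meridian of an oriented knot $K$. The cable $K_{p,q}$, with $p\ge2$ and $\gcd(p,q)=1$, is the curve $p\lambda+q\mu$ on the boundary of a neighborhood of $K$. Its slope is $q/p$. This is the convention of \cite{CEM}, reciprocal to that of \cite{EH2,ELT,To}. An \emph{iterated torus knot} $K_n$ is obtained from the unknot $K_0$ by setting $K_i=(K_{i-1})_{p_i,q_i}$, where $|q_1|>p_1$. It is \emph{positive} if all $q_i>0$.

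Etnyre and Honda \cite{EH2} showed that cables of simple, uniformly thick knots are simple, and classified a non-simple cable of the trefoil. Tosun \cite{To} replaced uniform thickness by conditions on the slope. Etnyre, LaFountain and Tosun \cite{ELT} classified all cables of positive torus knots, which settled the case $n=2$. For larger $n$, LaFountain \cite{L1,L2} found large simple families, and showed that every positive iterated torus knot has non-thickenable neighborhoods and some non-simple cables. Chakraborty, Etnyre and Min \cite{CEM} classified sufficiently positive cables of any knot. Under a thickening hypothesis, they reduced the other cables to the classification of solid tori.

\emph{Aim:} We give a description of solid tori that reproduces itself under cabling, so that the classification can be iterated.

\subsection{Admissible knots and their solid tori.}
Put
\[
F_i(x)=p_ix+(p_i-1)q_i,\qquad d_0=-1,\qquad d_i=F_i(d_{i-1}).
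\]
If $K_i$ is positive, then $d_i=2g(K_i)-1$. We call $K_n$ \emph{admissible} if
\[
q_{i+1}\notin[1,d_i]\quad\text{whenever $1\le i<n$ and $K_i$ is positive.}
\]
At each step this excludes finitely many values of $q_{i+1}$ and no value of $p_{i+1}$. Torus knots and algebraic knots are admissible.

Let $K$ be nontrivial and positive, with $d=2g(K)-1$. For $k\ge2$ coprime to $d$, let $s_k=d/k$. Let $s_k^-<s_k<s_k^+$ be the Farey parents of $s_k$, that is, the two Farey neighbors whose mediant is $s_k$.

\begin{theorem}\label{thm:tori}
Let $K$ be a nontrivial admissible iterated torus knot. Consider solid tori with core $K$ and convex boundary.
\begin{enumerate}
\item If $K$ is positive, then for each $k\ge2$ coprime to $d$ there are solid tori $N_k^\pm$ with two dividing curves of slope $s_k$ and the following property. No solid torus in $N_k^\pm$ of slope greater than $s_k^-$ thickens to a slope greater than $s_k$.
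\item Every solid torus with two dividing curves either thickens to a standard neighborhood of a Legendrian knot, or is one of the tori in (1), for exactly one choice of $k$ and sign.
\end{enumerate}
\end{theorem}

\subsection{Mountain ranges.}
For a Legendrian knot $L$ put
\[
\sigma(L)=(\sigma_+(L),\sigma_-(L))=(\tb-\rot,\ \tb+\rot)\in\Lambda=(2\Z+1)^2 .
\]
The stabilization $S_\pm$ lowers $\sigma_\pm$ by $2$. We order pairs coordinatewise. A \emph{range} is a subset of $\Lambda$ that contains everything below any of its points. A \emph{sheet} is a pair $(M,c)$ consisting of a range and an odd integer. It determines the set $M^+=\{(x,y)\in M: x>c\}$ and its reflection $M^-=\{(y,x):(x,y)\in M^+\}$.

Given $(p,q)$, put $r=q/p$, $\theta=\lceil r\rceil-r$ and $F(x)=px+(p-1)q$, and let $F$ act on pairs coordinatewise. For a range $M$, let $M^{p,q}$ be the range generated by the points
\begin{align*}
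&F(x,y), && (x,y)\in M,\quad (x+y)/2<r,\\
&F(x-2\theta,y),\ F(x,y-2\theta), && (x,y)\in M,\quad (x+y)/2=\lceil r\rceil .
\end{align*}
This is the cabling formula of \cite{EH2,To} in our coordinates.

We attach a range $M_0$ and finitely many sheets to each $K_i$. For the unknot, $M_0$ is generated by $(-1,-1)$ and there are no sheets. To pass from $K_i$ to $K_{i+1}=(K_i)_{p,q}$, do the following.
\begin{enumerate}
\item[(a)] Replace $M_0$ by $M_0^{p,q}$.
\item[(b)] Replace each sheet $(M,c)$ by $(M^{p,q},F(c))$.
\item[(c)] If $i\ge1$ and $K_i$ is positive, add one sheet for each $k\ge2$ coprime to $d=d_i$ with $s_k^-<r<s_k^+$. Write $s_k^-=a^-/k^-$ in lowest terms, and put
\[
h=2pq-F(d),\qquad t_k=kq-dp,\qquad t_k^-=k^-q-a^-p .
\]
The new sheet has range generated by $(h-2\max\{t_k,0\},\,F(d))$, and has $c=h-2t_k^-$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $K_n$ be any cable of an admissible knot $K_{n-1}$, with range $M_0$ and sheets $(M_j,c_j)$. The Legendrian isotopy classes in the knot type $K_n$ are in bijection with
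\[
M_0\sqcup\bigsqcup_j\,(M_j^+\sqcup M_j^-),
\]
and the point representing $L$ is $\sigma(L)$. A stabilization stays in the same piece, except that it passes from $M_j^\pm$ to $M_0$ when $\sigma_\pm$ drops to $c_j$.
\end{theorem}

Let $x_j$ be the largest first coordinate in $M_j$. Step (b) replaces $x_j$ by $F(x_j)$.

\begin{corollary}\label{cor:tr}
The transverse knots in the knot type $K_n$ are the knots $T_x$, for odd $x\le d_n$, and the knots $T_{j,x}$, for odd $x$ with $c_j<x\le x_j$. They are pairwise distinct and have self-linking number $x$. Stabilization lowers $x$ by $2$ and takes $T_{j,c_j+2}$ to $T_{c_j}$.
\end{corollary}

\begin{corollary}\label{cor:simple}
For $K_n$ as in Theorem~\ref{thm:main}, the following are equivalent: it is Legendrian simple; it is transversely simple; no slope $q_{i+1}/p_{i+1}$, $1\le i<n$, with $K_i$ positive lies in an interval $(s_k^-,s_k^+)$ of $K_i$.
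\end{corollary}

\begin{example}
Let $K_1$ be the positive trefoil and $K_2=(K_1)_{3,2}$. There is one sheet, generated by $(3,7)$, with $c=1$. This is the example of \cite{EH2}. For $K_3=(K_2)_{2,7}$ we get $d_3=21$ and two sheets, with $(c_j,x_j)=(9,13)$ and $(5,7)$. So $K_3$ has exactly three non-destabilizable transverse representatives, with self-linking numbers $21$, $13$ and $7$.
\end{example}

The theorems do not cover all iterated torus knots. When $1\le q_{i+1}\le d_i$, Lemma~\ref{lem:hor} allows further solid tori to which our covering argument does not apply. We do not classify these. No condition is placed on the last cabling.

\subsection{Idea of the proof and outline}
Section 2 extends the invariants $\sigma_\pm$ from Legendrian knots to solid tori. In Section 3 we use the vertical annulus decomposition of \cite{EH2,L2,ELT} to list the solid tori that resist thickening. Their complements are unions of Legendrian Seifert fibrations. To show that partially thickenable tori stay trapped, we extend the covering argument of Giroux \cite{Gi} and Massot \cite{Ma} to graph manifolds. In Section 4 we bound $\sigma_\pm$ of a cable in terms of any solid torus around it. This bound lets each sheet be recognized after cabling, which is what makes the induction close.

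\section{Preliminaries}

\subsection{Convex tori, bypasses and the Farey graph}
All solid tori have convex boundary and oriented core. The inclusion $N\subset N'$ implies that $N'\setminus N$ is a thickened torus, except when $N$ is said to be a cable in $N'$. Write $(k,a)=k\lambda+a\mu$ and $(k,a)\cdot(k',a')=ka'-ak'$. We identify a reduced fraction $a/k$ with $(k,a)$.

Let $v(N)=(k(N),a(N))$, with $k(N)>0$, be half the class of the coherently oriented dividing set of $\partial N$. The slope of $N$ is $s(N)=a(N)/k(N)$, and there are $2\gcd(k,a)$ dividing curves. We use the following standard facts \cite{Ho1,Ho2}.

\begin{enumerate}
\item[(C1)] If $N\subset N'$, then $s(N)\le s(N')$, and $N'\setminus N$ is a union of basic slices and non-rotative layers. Every rational $s\le s(N')$ is the slope of a solid torus in $N'$ with two dividing curves. If $s(N)<s(N')$ and $s(N)\le s$, this torus can be chosen to contain $N$.
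\item[(C2)] A bypass along a ruling curve reduces the number of dividing curves, if there are more than two. Otherwise it changes the slope by the Farey rule. In particular, a bypass attached from outside along a slope in $[s^+,\infty]$ changes a non-integral slope $s$ to its upper parent $s^+$. Bypasses are found by the Imbalance Principle.
\item[(C3)] Solid tori with $k=1$ are the standard neighborhoods $N(L)$ of Legendrian knots, and $s(N(L))=\tb(L)$.
\item[(C4)] Isotopic convex tori are joined by a sequence of convex tori in which consecutive terms are disjoint \cite{Co,EH1}. A coorientation-preserving contactomorphism of $S^3$ is contact isotopic to the identity \cite{El}.
\end{enumerate}

\subsection{Rotation numbers and signs}
The rotation numbers of the Legendrian curves on $\partial N$ that meet the dividing set minimally define a homomorphism $\rho_N\colon H_1(\partial N)\to\Z$ \cite{EH1}. It is the winding of the section of $\xi$ tangent to the ruling curves. Across a basic slice $N'\setminus N$ we have
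\[
\rho_{N'}(w)-\rho_N(w)=\pm(v(N')-v(N))\cdot w .
\]
This defines the sign of the slice, and $N(L)\setminus N(S_+L)$ is positive. A non-rotative layer of slope $s$ changes $\rho$ by a multiple of $w\mapsto s\cdot w$.

Put $e(N)=\rho_N(\mu)$. Bennequin's inequality gives $|e|\le k-1$. Call $N$ \emph{extremal} if equality holds. The dividing set on a meridian disk is then determined, so for each $v$ there is only one tight solid torus with $e=k-1$, and only one with $e=1-k$. Finally, define
\[
\sigma_\pm(N)=\frac{a\mp\rho_N(v)}{k},\qquad\text{where } v=v(N)=(k,a).
\]
Then $\sigma(N(L))=\sigma(L)$ and $\sigma_++\sigma_-=2s$.

A convex torus is \emph{mixed} if it separates two basic slices of opposite signs.

\begin{lemma}\label{lem:mixed}
If a solid torus with core $K$ has mixed boundary of non-integral slope $s$, then $K$ is slice and $s=\pm1/k$ for some $k$.
\end{lemma}

\begin{proof}
Menke's theorem \cite{CM} says that an exact filling of a contact manifold containing a mixed torus $T$ is obtained by attaching a round $1$-handle to a filling of a manifold split along $T$. The splitting slope is a Farey neighbor of the dividing slope. Apply this to $B^4$. Then $T$ bounds a solid torus in $B^4$ whose meridian $(x,y)$ is a neighbor of $s$. Two parallel meridian disks are disjoint, so their boundaries have linking number $xy=0$. Since $s\notin\Z$, the meridian is not $\mu$. So it is $\lambda$.
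\end{proof}

Nontrivial iterated torus knots are not slice, since their invariant $\epsilon$ is nonzero \cite{Hom}.

\begin{lemma}\label{lem:sign}
Suppose $K$ is not slice.
\begin{enumerate}
\item If the slopes of a layer lie in an interval $[n-1,n]$, $n\in\Z$, then its basic slices all have the same sign. A solid torus with two dividing curves is extremal.
\item If $N\subset N'$, then $\sigma(N)\le\sigma(N')$, with equality if the slopes agree.
\item If $e(N)=0$, then $s(N)\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the layer inward to slope $n-1$. By Lemma~\ref{lem:mixed} the sign is constant, say positive. At the integral slope, $e=0$ and $k=1$. Hence there is a constant $y$ such that all tori of the layer with two dividing curves satisfy
\begin{equation}\label{eq:pos}
\rho_N(w_1,w_2)=v(N)\cdot(w_1,w_2)+yw_1-w_2,\qquad \sigma(N)=(2s(N)-y,\ y).
\end{equation}
In particular $e=k-1$. Negative layers are symmetric, and non-rotative layers do not change $\sigma$. This proves (1) and (2). If $s(N)$ has denominator $k_0\ge2$, then $e(N)\equiv\pm1 \pmod{k_0}$, which gives (3).
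\end{proof}

\subsection{Framings and cables}
Fix $r=q/p$, and put $t(N)=v(N)\cdot r$. Let $C(N)$ be a ruling curve of slope $r$ on $\partial N$, or a Legendrian divide if $t(N)=0$. We say that every Legendrian knot is a stabilization of itself. The stabilizations of a given knot are determined by $\sigma$.

A Legendrian cable with $\tb\le pq$ lies on a convex cabling torus $\partial N$, and is a stabilization of $C(N)$. Moreover $\tb(C(N))=pq-|t|$ and $\rot(C(N))=\rho_N(r)$ \cite{EH2}. Since $kr=pv+t\mu$, we get
\begin{equation}\label{eq:F}
\sigma_\pm(C(N))=pq\mp\rho_N(r)-|t|,\qquad
F(\sigma_\pm(N))=pq\mp\rho_N(r)-t\,\frac{1\mp e}{k}.
\end{equation}
Thus $\sigma(C(N))\le F(\sigma(N))$. Equality holds if $t=0$, and if $k=1$ and $t>0$.

In the next two lemmas $K$ is not slice.

\begin{lemma}\label{lem:divide}
Let $N\subset R$ both have slope $r$, with $R$ extremal. Each Legendrian divide of $N$ is Legendrian isotopic to a divide of $R$, and to a divide of a solid torus in $R$ with two dividing curves. If $R$ has two dividing curves, its two divides are Legendrian isotopic.
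\end{lemma}

\begin{proof}
Choose $N_0\subset N$ of slope $r$ with two dividing curves. The non-rotative layers $N\setminus N_0$ and $R\setminus N$ are invariant under a circle action with orbits of slope $r$. The Legendrian orbits lie over the dividing set of the base annulus. Since $R\setminus N_0$ is tight and non-rotative, each component of that set reaches $\partial R$. So we can slide the divide to $\partial R$.

The extremal torus $R$ is obtained from a standard neighborhood of a transverse knot, with pre-Lagrangian boundary, by an invariant perturbation. This perturbation has one outward bump for each pair of dividing curves. Each bump contains a pre-Lagrangian annulus joining two divides. Removing the other bumps leaves two dividing curves.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $N$ and $N'$ be nested, in either order, with $t(N')\neq0$. Suppose that $N$ has two dividing curves and minimizes $|t|$ among the solid tori between them. Then $C(N')$ is a stabilization of $C(N)$.
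\end{lemma}

\begin{proof}
Take a convex annulus from $C(N')$ to $C(N)$. It has no boundary-parallel dividing arc along $C(N)$, since the bypass would lower $|t|$. Destabilize $C(N')$ along its boundary-parallel arcs. If $t(N)\ne0$, the remaining annulus can be foliated by Legendrian curves. If $t(N)=0$, we reach a divide on an intermediate torus. By (C1), that torus and $N$ lie in a common solid torus of slope $r$ with two dividing curves, and Lemma~\ref{lem:divide} applies.
\end{proof}

\section{Solid tori in iterated torus knot types}

In this section $K$ is an iterated torus knot or the unknot, and $K'=K_{p,q}$ is a nontrivial iterated torus knot. On a solid torus $N'$ with core $K'$, the cabling annulus has boundary class $f=\lambda'+pq\mu'$. We write
\[
v(N')=k'f-t\mu',\qquad\text{so that } s(N')=pq-t/k'.
\]
A ruling curve in the class $f$ has twisting $-|t|$ with respect to $\partial N'$.

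\subsection{Terminal tori.}
Call a solid torus $N\subset Y$ \emph{terminal in $Y$} if no thickening of $N$ in $Y$ has smaller $k$. If $Y$ is omitted, it is $S^3$. Every solid torus in $Y$ lies in a terminal one.

The sign argument in the next lemma goes back to \cite{EH2}; see also \cite{To}.

\begin{lemma}\label{lem:width}
Every solid torus with core $K'$ has slope at most $pq$.
\end{lemma}

\begin{proof}
Otherwise some $N'$ has two dividing curves of slope $pq+1/j$. Make the cabling annulus $A$ convex, with boundary on ruling curves. A bypass on $A$ would rotate the slope through the meridian, contradicting tightness. So $A$ has two dividing arcs, both running across.

A neighborhood of $N'\cup A$ is a layer $W\setminus V$, where $V\subset W$ have core $K$, $|t(V)|=|t(W)|=1$, and $\rho_V(r)=\rho_W(r)$. The layer contains a cable with twisting zero, inside $N'$. So it contains a convex torus of slope $r$, and is the union of two basic slices meeting at that slope. Equal signs would give $\rho_W(r)-\rho_V(r)=\pm2$. Hence the torus is mixed. This contradicts Lemma~\ref{lem:mixed}; for the unknot, recall that $|q|>p$.
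\end{proof}

\begin{lemma}\label{lem:hor}
Let $Y$ be $S^3$, or a solid torus with core $K$ in which $N'$ is a cable. Suppose that $N'$ is terminal in $Y$, with $k'\ge2$ and $t>0$. Then there are solid tori $V\subset W\subset Y$ with core $K$ and the following properties.
\begin{enumerate}
\item $W$ is a neighborhood of $V\cup B\cup N'$, where $B$ is a convex annulus from $\partial V$ to $\partial N'$ whose $2t$ dividing arcs all run across.
\item $t(V)=t$, $\ v(W)=v(V)+(k'-1)r$, $\ e(W)=e(V)+p\,e(N')$, and $\rho_W(r)=\rho_{N'}(f)$.
\item $k(V)<p$. Either $k(V)=1$, or $\lfloor r\rfloor<s(V)<r$.
\item $k(W)>p$, and $W$ is terminal in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C2), a bypass attached to $N'$ from outside along $f$ would lower $k'$. So, by the Imbalance Principle, every convex cabling torus in $Y\setminus N'$, on either side of $N'$, has $|t|$ at least $t$.

Pass such a torus through a push-off of a ruling curve of $N'$, so that it bounds a solid torus $V$ disjoint from $N'$. Then $|t(V)|=t$. Choose $V$ with this property and with $k(V)$ minimal. By (C1), $V$ has two dividing curves and slope less than $r$, so $t(V)=t$. A convex annulus $B$ between ruling curves has no boundary-parallel arcs. This gives (1).

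The formula for $v(W)$ is the usual edge-rounding computation \cite{EH2,ELT}. The surfaces $\partial V$, $B$ and $\partial N'$ can be ruled by Legendrian curves in the class $f$. So their neighborhood is a pair of pants times a circle, with Legendrian fibers. The tangent to the fibers shows that $\rho_V$, $\rho_W$ and $\rho_{N'}$ are restrictions of one homomorphism. Since $\mu_W=\mu_V+p\mu'$, we get (2).

Suppose $k(V)\ge2$, and let $n=\lceil s(V)\rceil$. Then $v(V)$ is a positive integral combination of $(1,n-1)$ and $(1,n)$. By minimality, $(1,n-1)\cdot r>t$. This forces $n>r$, and then $t<p$. In particular $k(V)\neq p$, since otherwise $p$ would divide $t$. If $k(V)>p$, a solid torus in $V$ with the slope of $v(V)-r$ contradicts minimality. This proves (3).

Clearly $k(W)>p$. If $W$ is not terminal, it has a bypass from outside along a meridian. Either the bypass reduces the number of dividing curves, or it changes the slope $s$ of $W$ to $s^+$. In the second case $s^+\le r$, because all fractions in $(s,s^+)$ have denominator greater than $k(W)$. In both cases $|t|$ drops, which is impossible.
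\end{proof}

\subsection{The tori $N_k^\pm$.}
Write $\zeta_t=\ker\operatorname{Re}(e^{it\phi}dz)$ on $\mathbb C\times S^1$, where $\phi$ is the coordinate on $S^1$. The circle fibers are Legendrian, with twisting $-t$. The quotient of $D^2\times S^1$ by
\[
(z,\phi)\mapsto(e^{-2\pi it/p}z,\ \phi+2\pi/p)
\]
is a standard neighborhood. So a standard neighborhood $V$ with ruling slope $r>s(V)$ has a Legendrian Seifert fibration, with one singular fiber of order $p$.

It follows that when $k(V)=1$, the piece $X=W\setminus N'$ in Lemma~\ref{lem:hor} has a Legendrian Seifert fibration. The piece is determined by $v(V)$ and $v(N')$, since $V$ has a unique tight structure and the dividing sets of $\partial V$, $B$ and $\partial N'$ are prescribed.

For $K$ the unknot or a positive admissible knot, and $k\ge2$, we define a contact structure $C_k(K)$ on the complement of $K$, with boundary class $(k,d)$. For the unknot, $d=-1$ and $C_k$ is a standard neighborhood of a Legendrian unknot with $\tb=-k$. Now let $q>\max\{d,0\}$ and $k'\geq2$, and put
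\[
m=k'-1,\qquad k=mp+1,\qquad t=kq-pd>0 .
\]
Let $X$ be the piece with $v(V)=(1,d-mq)$ and $v(N')=k'f-t\mu'=(k',F(d))$. Then $v(W)=(k,d)$, and we set
\[
C_{k'}(K')=X\cup C_k(K).
\]
Shifting every fiber by $1/t$ of a turn is a contactomorphism of $X$ that cyclically permutes the pairs of dividing curves of $\partial W$. So the result does not depend, up to contactomorphism, on how the dividing curves are matched.

\begin{lemma}\label{lem:exist}
Filling $C_k$ with either extremal solid torus gives $(S^3,\xi_{std})$.
\end{lemma}

\begin{proof}
For the unknot, use the Legendrian unknots with $\rot=\pm(k-1)$. For the inductive step, consider on $D^2\times S^1$, with $z=x+iy$, the form
\[
\alpha=\operatorname{Re}(e^{it\phi}z^m dz)+\varepsilon\,u(|z|)\,(d\phi+x\,dy-y\,dx).
\]
Here $u\ge0$ equals $1$ near the center and vanishes near the boundary. Where $u=1$, the coefficient of $\alpha\wedge d\alpha$ is at least
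\[
t|z|^{2m}-|\varepsilon|t|z|^{m+1}+2\varepsilon^2,
\]
which is positive for $|z|^2<8/t$. Away from the center, the first term of $\alpha$ is already contact. So $\alpha$ is contact for small $\varepsilon\ne0$.

The boundary is ruled by the fibers and has dividing class $(m+1)f-t\mu'$. After adding a small multiple $\delta\,d\phi$, with $\delta$ of the same sign as $\varepsilon$, the contact planes project isomorphically to the disk. The section corresponding to $\partial_\phi$ projects to a multiple of $\overline{e^{it\phi}z^m}$. Hence $e=\pm m$, with opposite signs for opposite signs of $\varepsilon$.

Glue this solid torus to $X$ to obtain $W$. The $p$-fold cover of $W$ is $D^2\times S^1$, and each fiber is either Legendrian or transverse, always with the same sign. A small perturbation makes all the fibers transverse. Such a structure is tight: lifting radii horizontally embeds its universal cover in standard $\R^3$; see \cite{Gi}. So $W$ is tight, and $e(W)=\pm pm=\pm(k-1)$. By induction $W\cup C_k(K)$ is standard.
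\end{proof}

Let $N_k^\pm\subset S^3$ be the resulting solid tori, with $v=(k,d)$ and $e=\pm(k-1)$. They are defined for all $k\ge2$, and are unique up to contact isotopy by (C4).

\begin{lemma}\label{lem:list}
Let $K'$ be nontrivial and admissible, and let $N'$ be a terminal torus with $k'\geq2$. Then either $N'$ has integral slope and $|e(N')|\le1$, or $K'$ is positive and $N'=N_{k'}^\pm$.
\end{lemma}

\begin{proof}
We use induction. An unknotted solid torus has negative slope. If $k\ge2$ and $|a|\ge2$, then (C1), applied to the complement, thickens it to slope $-1/\lceil k/|a|\rceil$. So terminal unknotted tori with $k\ge2$ have complement $C_k$. By Lemma~\ref{lem:width} there are two cases for $N'$.

\emph{Case 1: $t=0$.} Use two push-offs of a divide of $N'$ to find $V\subset W$ of slope $r$ with $N'\subset W\setminus V$. We may assume that $V$ has two dividing curves. The same holds for $W$ after thickening. Indeed, by induction a terminal torus of slope $r$ with more dividing curves has $v=(k,d)$. Then $q$ would be a positive proper divisor of $d$, which is excluded. So $W\setminus V$ is $I$-invariant.

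Take a convex pair of pants $P$ bounded by a meridian of $N'$ and by ruling curves on $\partial V$ and $\partial W$ that meet $r$ once. It has no boundary-parallel arcs, since $N'$ is terminal and $W\setminus V$ is non-rotative. Thus each component $Q$ of $P\setminus\Gamma_P$ satisfies $\chi(Q)-\frac12 n_Q\le0$, where $n_Q$ is the number of dividing arcs in its boundary. These numbers add up to $\chi(P)=-1$, and their signed sum is $\chi(P_+)-\chi(P_-)$. As $\rho_V=\rho_W$, we get
\[
|e(N')|=|\chi(P_+)-\chi(P_-)|\le1 .
\]

\emph{Case 2: $t>0$.} Apply Lemma~\ref{lem:hor}, and the inductive hypothesis to $W$. Suppose $|e(W)|\le1$. Since $|e(V)|\le p-2$, we get $e(N')=0$. Then $s(N')\in\Z$ by Lemma~\ref{lem:sign}.

Otherwise $W$ has complement $C_k(K)$, with $k>p$. The inequality $t=kq-pd>0$ forces $q>0$, so $q>d$ by admissibility. Then $a(V)=d-(k'-1)q<0$, and Lemma~\ref{lem:hor}(3) gives $k(V)=1$. Hence $N'$ has complement $C_{k'}(K')$.

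It remains to see that $N'$ is extremal. If $K'$ is a torus knot, this is the classification of non-thickenable tori in \cite{ELT}: for each $k'\geq2$ there are exactly two with this boundary data. They must be the two of Lemma~\ref{lem:exist}. Otherwise $W$ is extremal by induction, and $e(W)=p\,e(N')$.
\end{proof}

\subsection{Trapped tori.}
In this subsection $K=K_n$ is nontrivial, positive and admissible, and $k\ge2$ is coprime to $d=d_n$. Let $\cW_k^\pm$ be the collection of solid tori that are contact isotopic to a solid torus in $N_k^\pm$ of slope greater than $s_k^-$. Let $f$ be the class of the last cabling annulus, and put $t=s_k\cdot f$ and $t^-=s_k^-\cdot f$.

\begin{lemma}\label{lem:twist}
If $N\in\cW_k^\pm$, then every solid torus $U\supset N$ has $|v(U)\cdot f|\ge t$.
\end{lemma}

\begin{proof}
We may shrink $N$ so that it has two dividing curves. Let $Z$ be the tight solid torus with meridian $s_k^-$ and two dividing curves of slope $s_k$. It is a standard neighborhood. By Lemma~\ref{lem:sign}, the layer $N_k^\pm\setminus N$ embeds in $Z$. So $S^3\setminus N$ embeds in $Y=C_k\cup Z$.

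The Legendrian fibration of the last piece of $C_k$ extends over $Z$, with a singular fiber of order
\[
t^->p_nq_n-d_n/2=\tfrac12\bigl(q_n+p_n(q_n-d_{n-1})\bigr).
\]
If $n=1$, then $t^-\ge6$, and $Y$ fibers over a Euclidean or hyperbolic orbifold. If $n\ge2$, then $t^-\ge2$. In that case $Y$ is a union of Legendrian Seifert pieces with incompressible boundary, separated by $I$-invariant layers. Their bases are disks with two cone points or annuli with one.

Let $\gamma$ be a ruling curve or divide of $\partial U$ in the class $f$. Lift $\gamma$, and an isotopy from $\gamma$ to a fiber, to the cover of $Y$ with fundamental group $\langle f\rangle$. The lift lies in a compact set $Q$. The cover is a tree of covers of the pieces. Its root is a circle bundle over a contractible surface, and embeds in $(\mathbb C\times S^1,\zeta_t)$.

Let $\widehat X$ be any other piece. Its fundamental group is carried by the boundary component facing the root. So $\widehat X$ fibers over a surface $\widehat B$ without cone points, which is homotopy equivalent to one of its boundary components $\partial_0\widehat B$. Because the fibers are Legendrian, $\widehat X$ is a fiberwise covering of the space of cooriented contact elements of $\widehat B$. Any compact subset of $\widehat B$ can be isotoped into a thin collar of $\partial_0\widehat B$, fixing a neighborhood of $\partial_0\widehat B$. This isotopy lifts to a contact isotopy in $\widehat X$. The collar, together with the adjacent invariant layer, can then be pushed into the neighboring piece along the invariant direction.

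Apply this to the finitely many pieces that meet $Q$, starting at the leaves. We obtain a contact embedding of a neighborhood of $Q$ in the root, fixing the reference fiber. So $\gamma$ becomes a Legendrian curve in $(\mathbb C\times S^1,\zeta_t)$ that is isotopic to the fiber, with its twisting unchanged. Embed this manifold as a neighborhood of the Legendrian unknot with $\tb=-1$. Bennequin's inequality shows that the twisting $-|v(U)\cdot f|$ is at most $-t$.
\end{proof}

\begin{lemma}\label{lem:trap}
No member of $\cW_k^\pm$ thickens to a slope greater than $s_k$. Each collection $\cW_k^\pm$ is closed under thickening, and the collections are pairwise disjoint. If $N_l^\pm$ contains a member of $\cW_k^+\cup\cW_k^-$, then $l=k$.
\end{lemma}

\begin{proof}
Let $N\in\cW_k^\pm$, and let $R\supset N$ be terminal. By Lemma~\ref{lem:list}, $s(R)$ is an integer or has the form $d/l$. The interval $(s_k,s_k^+)$ contains no integer, and its fractions have numerator greater than $d$. So if $s(R)>s_k$, then $N$ thickens to a torus with two dividing curves of slope $s_k^+$. But $s_k^+\cdot f=t-t^-$ lies in $[0,t)$, contradicting Lemma~\ref{lem:twist}. This proves the first claim.

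Suppose $N\subset N_l^\pm$ with $l\neq k$. Then $d/l\in(s_k^-,s_k)$. Fractions in this interval have numerator greater than $d$, unless $d=1$ and $s_k^-=0$. In that case $N$ also belongs to $\cW_l^+\cup\cW_l^-$ and thickens to $s_k>s_l$, contradicting the first claim. So $l=k$. The sign is determined by $N$, through Lemma~\ref{lem:sign}. This gives disjointness.

Finally, a terminal thickening of any $U\supset N$ has non-integral slope, so it is $N_k^\pm$. Hence $U\in\cW_k^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Part (1) follows from Lemmas~\ref{lem:exist} and~\ref{lem:trap}. For (2), let $N$ have two dividing curves, and choose $R\supset N$ with $k(R)$ minimal. By (C1), $R$ has two dividing curves. If $k(R)=1$, we are done. Otherwise $R=N_k^\pm$ by Lemma~\ref{lem:list}. If $s(N)\le s_k^-$, then $N$ thickens to slope $s_k^-$, which has smaller denominator. So $N\in\cW_k^\pm$, and uniqueness follows from Lemma~\ref{lem:trap}.
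\end{proof}

We record the invariants of cables on these tori. The number $\rho_{N_k^\pm}(\lambda)$ depends only on $C_k$. By \eqref{eq:pos} and its negative version,
\[
\sigma_-(N_k^+)=d+\rho(\lambda),\qquad \sigma_+(N_k^-)=d-\rho(\lambda).
\]
Both are self-linking numbers of transverse representatives of $K$. Bennequin's inequality therefore gives $\rho(\lambda)=0$. Now let $U\subset N_k^+$ have two dividing curves and slope in $[s_k^-,r]$, for any cabling slope $r=q/p$. By \eqref{eq:pos} with $y=d$, and \eqref{eq:F},
\begin{equation}\label{eq:new}
\sigma(C(U))=(h-2t(U),\ F(d)),\qquad h=2pq-F(d).
\end{equation}
For $N_k^-$ the coordinates are exchanged.

\section{Legendrian cables}

We prove a stronger statement by induction. A \emph{labelling} of $K$ consists of pairwise disjoint collections $\cE_j^\pm$ of solid tori, two for each sheet $(M_j,c_j)$, closed under contact isotopy and satisfying the following.
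\begin{enumerate}
\item[(L1)] For $N\subset N'$, we have $N\in\cE_j^\pm$ if and only if $N'\in\cE_j^\pm$ and $\sigma_\pm(N)>c_j$.
\item[(L2)] The map $\sigma$ is a bijection from the Legendrian knots with $N(L)\in\cE_j^\pm$ to $M_j^\pm$, and from the remaining Legendrian knots to $M_0$.
\item[(L3)] If $K$ is positive and admissible, no torus $N_k^\pm$ belongs to any of the collections.
\end{enumerate}

In this section $K$ is nontrivial, admissible and labelled, and $K'=K_{p,q}$ is an arbitrary cable. By (L1), (L3) and Lemma~\ref{lem:trap}, the collections $\cE_j^\pm$ and $\cW_k^\pm$ are pairwise disjoint and closed under thickening. Call a solid torus \emph{plain} if it belongs to none of them. Solid tori inside plain ones are plain.

Let $U_k^\pm\subset N_k^\pm$ have two dividing curves of slope $s_k^-$. It is plain, since otherwise $N_k^\pm$ would belong to two collections. Call $k$ \emph{active} if $s_k^-<r<s_k^+$. In that case $k\le p$.

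\subsection{Recognizing the sheets.}

\begin{lemma}\label{lem:bound}
Let $N'$ be a cable in a solid torus $U$ with core $K$. Then $\sigma(N')\le F(\sigma(U))$. If $k$ is active and $U=U_k^\pm$, then $\sigma_\pm(N')\le h-2t_k^-$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sign} we may assume that $N'$ is terminal in $U$.

Suppose $s(N')\in\Z$. Then $\sigma(N')=\sigma(L')$ for a Legendrian cable $L'\subset U$. By Lemma~\ref{lem:width}, $L'$ is a stabilization of $C(U_1)$ for some $U_1\subset U$. The first claim follows from \eqref{eq:F}.

Suppose $s(N')\notin\Z$, and apply Lemma~\ref{lem:hor}. Put $e'=e(N')$. Then
\[
\sigma_\pm(N')=pq\mp\rho_W(r)-t\,\frac{1\mp e'}{k'} .
\]
Using $|e(V)|\le k(V)-1$ and Lemma~\ref{lem:hor}(2), we find
\[
(1\mp e')\,k(W)-(1\mp e(W))\,k'\ \ge\ (p-k(V))\,(k'-1\pm e')\ \ge\ 0 .
\]
So \eqref{eq:F} gives $\sigma(N')\le F(\sigma(W))\le F(\sigma(U))$.

Now let $U=U_k^\pm$ with $k$ active. The second case cannot occur, because $k(U)<p$ contradicts Lemma~\ref{lem:hor}(4). In the first case, $v(U_1)=\alpha s_k^--\beta s_k^+$ with $\alpha\ge1$ and $\beta\ge0$. Hence $t(U_1)\ge t_k^-$, and the same holds for all tori between $U_1$ and $U$. By Lemma~\ref{lem:compare}, $C(U_1)$ is a stabilization of $C(U)$. Now use \eqref{eq:new}.
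\end{proof}

Let $\cF$ be one of the collections $\cE_j^\pm$, or $\cW_k^\pm$ with $k$ active. Put $c'=F(c_j)$ or $c'=h-2t_k^-$, respectively. Define $\cF'$ to be the collection of solid tori $N'$ with core $K'$ such that $\sigma_\pm(N')>c'$ and $N'$ is a cable in some member of $\cF$.

\begin{lemma}\label{lem:label}
If $N'\in\cF'$, then every solid torus with core $K$ in which $N'$ is a cable belongs to $\cF$. The collections $\cF'$ are pairwise disjoint and satisfy (L1) and (L3).
\end{lemma}

\begin{proof}
The boundaries of any two such solid tori are isotopic in the complement of $N'$, by uniqueness of the JSJ decomposition. By (C4), it suffices to compare nested tori $U_1\subset U_2$ that both contain $N'$.

If $U_1\in\cF$, then $U_2\in\cF$. Suppose $U_2\in\cF$ and $U_1\notin\cF$. If $\cF=\cE_j^\pm$, then $\sigma_\pm(U_1)\le c_j$. If $\cF=\cW_k^\pm$, then $U_1$ lies in a copy of $U_k^\pm$. In both cases Lemma~\ref{lem:bound} gives $\sigma_\pm(N')\le c'$, a contradiction. This proves the first claim, and disjointness follows.

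For (L1), let $N'\subset N''$. Choose a solid torus around $N''$, and use the first claim together with the monotonicity of $\sigma$.

For (L3), the torus $N_{k'}^\pm$ of $K'$ is by construction a cable in a torus $N_l^\pm$ of $K$ with $l>p$. That torus is in no $\cE_j^\pm$, by (L3) for $K$. It is in no active $\cW_k^\pm$, by Lemma~\ref{lem:trap}.
\end{proof}

\subsection{Peaks and valleys.}
A \emph{source} is a solid torus with two dividing curves of one of the following kinds.
\begin{enumerate}
\item[(i)] $N(L)$, where $\tb(L)<r$.
\item[(ii)] One of the two tori $R^\pm(L)\subset N(L)$ of slope $r$, where $\tb(L)=\lceil r\rceil$. The sign is that of the layer $N(L)\setminus R^\pm(L)$.
\item[(iii)] The torus $P_k^\pm\subset N_k^\pm$ of slope $\min\{r,s_k\}$, where $k$ is active.
\end{enumerate}
By Lemma~\ref{lem:sign} and (C4), a source is determined up to contact isotopy by the data in its notation. If $\sigma(L)=(x,y)$ in (ii), then
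\[
\sigma(R^+(L))=(x-2\theta,y),\qquad \sigma(R^-(L))=(x,y-2\theta).
\]
By (L1), both tori belong to the same collection as $N(L)$, or are plain if $N(L)$ is. For sources of kinds (i) and (ii), we have $\sigma(C(U))=F(\sigma(U))$.

In case (ii), the knot $C(N(L))$ has $\sigma=F(x-2\theta,y-2\theta)$. By Lemma~\ref{lem:compare}, it is a stabilization of both $C(R^+(L))$ and $C(R^-(L))$. This gives the following rule.
\begin{itemize}
\item[$(*)$] A stabilization of one of the knots $C(R^\pm(L))$ with $\sigma\le F(x-2\theta,y-2\theta)$ is also a stabilization of the other.
\end{itemize}

\begin{lemma}\label{lem:source}
Every Legendrian knot $L'$ in $K'$ is a stabilization of $C(U)$ for some source $U$. If $N(L')\in\cF'$, then $U\in\cF$. If $N(L')$ is in no $\cF'$, then $U$ can be chosen plain.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:width}, $L'$ is a stabilization of some $C(U)$. We first arrange that $U$ has two dividing curves and slope at most $r$. If $s(U)\neq r$, shrink $U$ and use Lemma~\ref{lem:compare}. If $s(U)=r$, then by (C1) and Lemma~\ref{lem:list}, $U$ lies in an extremal torus of slope $r$, and we use Lemma~\ref{lem:divide}.

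Now apply Theorem~\ref{thm:tori}(2). If $U$ lies in a standard neighborhood, then it lies in some $N(L)$ with $\tb(L)=\lceil s(U)\rceil$. Lemma~\ref{lem:compare} replaces $U$ by a source of kind (i) or (ii).

If $U\in\cW_k^\pm$, then $r>s_k^-$, and the tori between $U_k^\pm$ and $N_k^\pm$ have classes in the cone spanned by $s_k^-$ and $s_k$. For $k$ active, $P_k^\pm$ minimizes $|t|$ among them, so we can replace $U$ by $P_k^\pm$. For $r\ge s_k^+$, the minimum is at $U_k^\pm$. That torus is plain, so we are back in the previous case. This proves the first claim. The second follows from Lemma~\ref{lem:label}.

For the third, suppose $U\in\cF$ and $N(L')\notin\cF'$. By symmetry assume that $\cF$ has sign $+$, so that $\sigma_+(L')\le c'$.

If $U=P_k^+$, then $C(U_k^+)$ is a stabilization of $C(U)$, and has $\sigma=(c',F(d))$ by \eqref{eq:new}. So $L'$ is a stabilization of $C(U_k^+)$, and hence of the cable of a plain source.

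Otherwise $\cF=\cE_j^+$, and $U$ comes from a knot $L$ with $\sigma(L)=(x,y)$ and $x\geq c_j+2$. By $(*)$ we may assume that $U$ is $N(L)$ or $R^+(L)$. Then $U$ contains $N(L_0)$, where $L_0$ is the positive stabilization of $L$ with $\sigma(L_0)=(c_j,y)$. This is a plain source. Its cable is a stabilization of $C(U)$, with $\sigma=F(c_j,y)\ge\sigma(L')$. So $L'$ is a stabilization of $C(N(L_0))$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $L_1'$ and $L_2'$ be Legendrian knots in $K'$ with the same value of $\sigma$. Suppose their neighborhoods lie in the same collection $\cF'$, or both lie in none. Then $L_1'$ and $L_2'$ are Legendrian isotopic.
\end{lemma}

\begin{proof}
Choose sources $U_1,U_2$ as in Lemma~\ref{lem:source}. The collection $\cW_k^\pm$ contains only one source. So we may assume that $U_1$ and $U_2$ are of kinds (i) or (ii), and are both plain or both in one $\cE_j^\pm$. If $\sigma(U_1)=\sigma(U_2)$, then they are contact isotopic by (L2), and we are done.

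Otherwise let $m=(m_+,m_-)$ be the coordinatewise minimum of $\sigma(U_1)$ and $\sigma(U_2)$. Then $\sigma(L_i')\le F(m)$.

Suppose $m_+$ is not an odd integer. Say $U_1=R^+(L)$, with $\sigma(L)=(x,y)$ and $m_+=x-2\theta$. If $\sigma_+(U_2)=m_+$, then $U_2$ also has slope $r$, and $\sigma(U_2)=\sigma(U_1)$. So $\sigma_+(U_2)\ge x$, which is the next possible value. Then $\sigma_-(U_2)\le2r-x=y-2\theta$. By $(*)$ we may replace $U_1$ by $R^-(L)$. This raises $m_+$ to $x$ and leaves $m_-$ unchanged. Treating $m_-$ in the same way, we reach either $\sigma(U_1)=\sigma(U_2)$ or $m\in\Lambda$.

If $m\in\Lambda$, each $U_i$ contains a standard neighborhood of a Legendrian knot with $\sigma=m$ and $\tb<r$. By (L1), these two neighborhoods are both plain or both in $\cE_j^\pm$. By (L2), the two knots are the same knot $L_0$. The cable $C(N(L_0))$ has $\sigma=F(m)$ and is a stabilization of both $C(U_i)$. Hence both $L_i'$ are stabilizations of it, and so they are isotopic.
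\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Torus knots are Legendrian simple, with the range given by step (a) \cite{EH1}. So they have a labelling with no collections.

Given a labelling of $K$, the collections $\cF'$ satisfy (L1) and (L3) by Lemma~\ref{lem:label}. By Lemma~\ref{lem:unique}, $\sigma$ is injective on the Legendrian knots of each collection, and on the remaining ones. Lemmas~\ref{lem:label} and~\ref{lem:source} identify the images:
\begin{itemize}
\item the plain sources give $M_0^{p,q}$;
\item the sources in $\cE_j^\pm$ give the two sets determined by the sheet $(M_j^{p,q},F(c_j))$;
\item by \eqref{eq:new}, the sources $P_k^\pm$ give the sheets of step (c).
\end{itemize}
So $K'$ has a labelling. The classification is (L2), and the rule for stabilizations is (L1).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:tr} and~\ref{cor:simple}]
Transverse knots are Legendrian knots modulo negative stabilization, and the self-linking number is $\sigma_+$ \cite{EFM,EH1}. Negative stabilization takes $M_j^-$ into $M_0$. Within $M_0$, or within one $M_j^+$, it identifies exactly the points with the same first coordinate. The largest first coordinate of $M_0$ is $d_n$. This proves Corollary~\ref{cor:tr}.

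If there are no sheets, then $K_n$ is Legendrian simple, and hence transversely simple. A sheet created at step $i+1$ has $c_j<x_j$, because $t_k^->\max\{t_k,0\}$. It has $x_j\le d_{i+1}$ by Bennequin's inequality. The later maps $F$ preserve both inequalities. So $T_{j,x_j}$ and $T_{x_j}$ are distinct transverse knots with the same self-linking number.
\end{proof}

\end{document}
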